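\documentclass[11pt,a4paper]{article}
\usepackage[margin=3cm]{geometry}
\usepackage{amsthm,amsmath,amssymb}
\usepackage{enumitem}
\usepackage{hyperref}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newcommand\abs[1]{\lvert #1\rvert}
\newcommand\cov[1]{\lVert #1\rVert}
\newcommand{\tww}{\operatorname{tww}}
\newcommand{\E}{\mathrm{E}}
\newcommand{\Var}{\mathrm{Var}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cB}{\mathcal{B}}
\newcommand{\cF}{\mathcal{F}}

\begin{document}
\title{A short proof of the phase transition\\ for the twin-width of random graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
Ahn, Chakraborti, Hendrey, Kim, and Oum discovered that the twin-width of $G(n,p)$ changes its behavior at a constant $p^*\approx0.4013$.
With $q=1-p$, it typically equals $2pqn-(1+o(1))\sqrt{6pq(1-2pq)n\ln n}$ for $p^*<p\le1/2$, and exceeds $2pqn$ by a linear amount for $0<p<p^*$.
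We give a short, self-contained proof of this theorem.
The upper bound comes from a single contraction sequence, fixed in advance, in which $O(\sqrt n\ln n)$ vertices are then relabeled.
The proof also gives the leading constant of the twin-width for $1/5\le p\le p^*$.
\end{abstract}

\section{Introduction}\label{sec:intro}

The twin-width $\tww(G)$ of a graph $G$ was defined by Bonnet, Kim, Thomass\'e, and Watrigant~\cite{BKTW}.
Start with the partition of $V(G)$ into singletons, and merge two parts at a time until one part is left.
The graph has twin-width at most $d$ if this can be done so that no part ever has more than $d$ other parts to which it is neither complete nor anticomplete.
The parameter is bounded on many classes, including all proper minor-closed classes, and a merging sequence of bounded width allows first-order properties to be tested in linear time~\cite{BKTW}.

This paper concerns the Erd\H{o}s--R\'enyi random graph $G(n,p)$ on $[n]:=\{1,\ldots,n\}$.
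Complementation preserves twin-width, so we take $p\le1/2$, and we write $q:=1-p$.
An event holds \emph{with high probability} if its probability is $1-o(1)$ as $n\to\infty$.
The very first merge already gives a lower bound.

\begin{theorem}[Ahn, Hendrey, Kim, and Oum~\cite{AHKO}]\label{thm:ahko}
Let $\varepsilon>0$ and $1/n\le p(n)\le1/2$. With high probability, $\tww(G(n,p))>2pqn-(2\sqrt2+\varepsilon)\sqrt{pqn\ln n}$.
\end{theorem}

For constant $p$, the term $2pqn$ turned out to be correct only above a threshold.
Our purpose is to give a simpler proof of this result.

\begin{theorem}[Ahn, Chakraborti, Hendrey, Kim, and Oum~\cite{ACHKO}]\label{thm:main}
For some $p^*\in(0.4012,0.4013)$, both of the following are true for constant $p$.
\begin{enumerate}[label=\rm(\arabic*)]
\item\label{main1} For $p^*<p\le1/2$, with high probability,
\[
\tww(G(n,p))=2pqn-\sqrt{6pq(1-2pq)n\ln n}+o(\sqrt{n\ln n}).
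\]
\item\label{main2} For $0<p<p^*$, there is $c=c(p)>0$ such that $\tww(G(n,p))>(2pq+c)n$ with high probability.
\end{enumerate}
\end{theorem}

We keep the strategy of~\cite{ACHKO}, and the following ideas are due to its authors.
For the upper bound, one first merges slightly more than $\sqrt n$ unusually similar pairs, found in a small vertex set by the second moment method, and then forms pairs, triples, and quadruples in this order.
For the lower bound in~\ref{main1}, one counts similar pairs; here we only rephrase their argument.
For~\ref{main2}, one takes a union bound and stops the sequence when parts of size at least three, and then at least four, begin to appear in quantity.
The simplification comes from three changes.

\begin{itemize}
\item The main difficulty is that the first pairs depend on the graph.
In~\cite{ACHKO}, this is met by a union bound over all choices of these pairs and by skipping the later merges that go wrong.
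The analysis uses a deterministic lemma with six hypotheses and eight resulting bounds, and five concentration lemmas \cite[Lemmas~3.2 and~3.5--3.9]{ACHKO}.
We instead pair up \emph{all} of the small set before merging anything else.
This saves so much that the dependence can be bounded trivially.
No merge is skipped, and one concentration lemma suffices.
\item To find the similar pairs, we bound the probability that two overlapping pairs are both similar by one tail estimate for the sum of their red-degrees.
This controls the variance and gives disjointness at once.
It replaces the conditioning on degrees in the two claims of \cite[Lemma~3.4]{ACHKO}.
\item In~\ref{main2}, we follow a single quantity, the number of non-singleton parts.
This removes the case distinction and the classification of merges in \cite[Theorem~4.3]{ACHKO}.
\end{itemize}

After the third change, both bounds are governed by the point where two lines cross.
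With $f_j:=1-p^j-q^j$, the height of this point is
\begin{equation}\label{eq:gamma}
\gamma=\gamma(p):=\frac{f_3f_8+f_6f_8-f_6f_{12}}{2f_3-f_6+3f_8-2f_{12}}.
\end{equation}
We thereby obtain the following statement, which does not appear in~\cite{ACHKO}.

\begin{theorem}\label{thm:constant}
For constant $p\in[1/5,1/2]$, with high probability,
\[
\tww(G(n,p))=\max\{2pq,\gamma(p)\}\,n+o(n).
\]
\end{theorem}

Our lemmas also yield, in a few lines, the theorem of~\cite{ACHKO} for non-constant $p$.
For still sparser random graphs, see Hendrey, Norin, Steiner, and Turcotte~\cite{HNST}.

\begin{theorem}[Ahn, Chakraborti, Hendrey, Kim, and Oum~\cite{ACHKO}]\label{thm:sparse}
If $(726\ln n)/n\le p(n)\le1/2$, then $\tww(G(n,p))=\Theta(n\sqrt p)$ with high probability.
\end{theorem}

We use no earlier result on twin-width.
The only facts taken without proof are the inequalities of Markov, Chebyshev, and Chernoff--Hoeffding, and the central limit theorem.

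\medskip
\noindent\textbf{Organization.}
Section~\ref{sec:prelim} fixes the notation and collects the probabilistic tools.
The upper bounds for constant $p$ are in Section~\ref{sec:upper}.
Section~\ref{sec:lower} contains the lower bounds and completes the proofs of Theorems~\ref{thm:main}--\ref{thm:sparse}.
Two short appendices prove a classical tail estimate and locate $p^*$.

\section{Preliminaries}\label{sec:prelim}

We always assume that $n$ is large.
Unless we write $p=p(n)$, the probability $p\in(0,1/2]$ is a constant, on which implicit constants may depend.
For $\lambda>0$, put
\[
z:=pq,\qquad \sigma^2:=2z(1-2z),\qquad t_\lambda:=\sqrt{2\lambda\sigma^2n\ln n}.
\]
The second-order term in Theorem~\ref{thm:main}\ref{main1} is then $t_{3/2}$.

\subsection{Twin-width}

Two disjoint vertex sets of a graph are \emph{mixed} if there are both an edge and a non-edge between them.
A \emph{family} is a set of pairwise disjoint nonempty vertex sets.
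For a family $\cF$, let $\cov{\cF}$ be the number of vertices that it covers, and let $h(\cF)$ be the number of its members that are not singletons.
For any vertex set $S$, let $r(S,\cF)$ be the number of members of $\cF$ that are disjoint from $S$ and mixed with $S$.

We use the definition of twin-width by partitions~\cite{BKRT}.
The \emph{red-degree} of a part $S$ of a partition $\Pi$ is $r(S,\Pi)$.
A \emph{partition sequence} $\Pi_0,\ldots,\Pi_{n-1}$ of $[n]$ starts with the singletons and merges two parts in each step.
Its \emph{width} is the largest red-degree in any of its partitions, and $\tww(G)$ is the least width of a partition sequence.

\subsection{Probabilistic tools}

\begin{lemma}[Chernoff--Hoeffding; see~\cite{Hoeffding} and {\cite[Section~2.1]{JLR}}]\label{lem:chernoff}
Let $X$ be a sum of at most $N$ independent indicator variables, with $\mu:=\E[X]>0$. For $y\ge0$,
\[
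\Pr[X\ge\mu+y]\le e^{-2y^2/N},\qquad
\Pr[X\le\mu-y]\le e^{-y^2/(2\mu)},\qquad
\Pr[X\ge2\mu]\le e^{-\mu/3}.
\]
\end{lemma}

The next lemma is a case of the classical moderate deviation principle \cite[Section~3.7]{DZ}.
Appendix~\ref{app:tail} recalls a standard proof.

\begin{lemma}\label{lem:tail}
Let $X$ be a sum of $m$ independent copies of a fixed bounded random variable with variance $\tau^2>0$.
If $m\to\infty$ and $y=(1+o(1))\sqrt{2\lambda\tau^2m\ln m}$ for a constant $\lambda>0$, then $\Pr[X\le\E[X]-y]=m^{-\lambda+o(1)}$.
\end{lemma}

Disjoint nonempty sets $S$ and $T$ are mixed in $G(n,p)$ with probability $f_{\abs S\abs T}$, where $f_j=1-p^j-q^j$.
Note that $f_1=0$, $f_2=2z$, $f_3=3z$, and $f_4=4z-2z^2$.
Define
\[
\Phi_j(\cF):=\sum_{T\in\cF}f_{j\abs T}.
\]
For fixed $S$ and $\cF$, the number $r(S,\cF)$ is a sum of independent indicators.
Its mean is at most $\Phi_{\abs S}(\cF)$, with equality if $S$ meets no member of $\cF$.

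\begin{lemma}\label{lem:f}
For every $p\in(0,1)$, we have $f_1<f_2<\cdots$ and $z=f_2/2=f_3/3>f_4/4>f_5/5>\cdots$.
Consequently, $\Phi_j(\cF)\le jz\cov\cF$ for all $j\ge1$, and $f_{a+b}\le f_a+f_b$ for all $a,b\ge2$.
In particular, for $j\ge2$, merging two members of $\cF$ does not increase $\Phi_j(\cF)$.
\end{lemma}
\begin{proof}
We have $f_{j+1}-f_j=z(p^{j-1}+q^{j-1})>0$.
So for $j\ge2$, the ratio $f_j/j$ is the average of the first $j$ terms of the sequence $z,\,z,\,z,\,z(p^2+q^2),\,z(p^3+q^3),\ldots$, which strictly decreases from its third term on.
For subadditivity, add $\frac{a}{a+b}f_{a+b}\le f_a$ and $\frac{b}{a+b}f_{a+b}\le f_b$.
\end{proof}

Call a family $\cF$ \emph{typical} in an $N$-vertex graph if
\[
r(S,\cF)\le\Phi_{\abs S}(\cF)+2\sqrt{N\ln N}\qquad\text{for every vertex set $S$ with }1\le\abs S\le4.
\]
It will matter that $S$ need not be a member of $\cF$.

\begin{lemma}\label{lem:typical}
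A fixed family is typical in $G(N,p)$ with probability at least $1-N^{-4}$.
\end{lemma}
\begin{proof}
There are at most $N^4$ sets $S$, and by Lemma~\ref{lem:chernoff} each violates the inequality with probability at most $N^{-8}$.
\end{proof}

\section{Upper bounds for the twin-width of $G(n,p)$}\label{sec:upper}

To define $p^*$, consider the two linear functions
\[
g_3(x):=f_3-(2f_3-f_6)x,\qquad g_4(x):=f_{12}-f_8+(3f_8-2f_{12})x.
\]
By Lemma~\ref{lem:f}, $g_3$ is strictly decreasing and $g_4$ is strictly increasing.
They therefore agree at a unique real $x_0$, and solving for it shows that their common value is the number $\gamma$ in~\eqref{eq:gamma}.
Thus
\begin{equation}\label{eq:minmax}
\gamma=g_3(x_0)=g_4(x_0)=\min_{x\in\mathbb R}\max\{g_3(x),g_4(x)\}.
\end{equation}
The threshold is the solution of $\gamma=2z$; the calculation is in Appendix~\ref{app:threshold}.

\begin{lemma}\label{lem:threshold}
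There is $p^*\in(0.4012,0.4013)$ such that $\gamma>2z$ for $0<p<p^*$ and $\gamma<2z$ for $p^*<p\le1/2$.
\end{lemma}

\begin{theorem}\label{thm:upper}
Fix $p\in(p^*,1/2]$ and $\lambda\in(1.4,1.5)$. With high probability,
\[
\tww(G(n,p))\le2zn-t_\lambda+O(\sqrt n).
\]
\end{theorem}

\noindent\textbf{Overview.}
Subsection~\ref{subsec:fixed} gives a sequence, independent of the graph, in which only parts of size two can have red-degree close to $2zn$.
Once $i$ pairs have been formed, the expected red-degree of such a part is at most $2zn-2z^2i$.
For $i>s\approx\sqrt n\ln n$, this saving exceeds both $t_\lambda$ and the random fluctuations, so only the first $s$ pairs need care.
In Subsection~\ref{subsec:pairs}, we find $s$ suitable pairs in the union $A$ of the first $k\approx n/\ln n$ pairs, without looking at the edges inside $A$.
In Subsection~\ref{subsec:proof}, we move them to the front by relabeling at most $4s$ vertices.
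Up to step $k$, the saving comes from the edges inside $A$, which are independent of the relabeling.
After step $k$, the saving has order at least $n/\ln n$, while the relabeling costs at most $4s$.

\subsection{A fixed partition sequence}\label{subsec:fixed}

The following lemma explains the functions $g_3$ and $g_4$. It is used again for the lower bound.

\begin{lemma}\label{lem:lines}
Let $\cF$ be a family.
\begin{enumerate}[label=\rm(\roman*)]
\item If its members have size at most $2$, then $\Phi_3(\cF)=f_3\cov\cF-(2f_3-f_6)h(\cF)$.
\item If its members have size at most $3$, then $\Phi_4(\cF)\ge(f_{12}-f_8)\cov\cF+(3f_8-2f_{12})h(\cF)$, with equality if $\cF$ has no singleton.
\end{enumerate}
\end{lemma}
\begin{proof}
Members of sizes $1$ and $2$ contribute $f_3$ and $f_6$ to the right side of (i).
Members of sizes $1$, $2$, and $3$ contribute $f_{12}-f_8$, $f_8$, and $f_{12}$ to the right side of (ii), and $f_{12}-f_8\le f_4$ by Lemma~\ref{lem:f}.
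\end{proof}

\begin{lemma}\label{lem:fixed}
Let $1/5\le p\le1/2$. Then $\gamma>1/3$, and there is a partition sequence $\Pi_0,\ldots,\Pi_{n-1}$ of $[n]$ with the following properties.
\begin{enumerate}[label=\rm(\alph*)]
\item\label{fixed-a} For $i\le n/3$, the non-singleton parts of $\Pi_i$ are $\{1,2\},\ldots,\{2i-1,2i\}$.
\item\label{fixed-b} Suppose that $\abs{\Pi_i}>n/3+1$ and $\Pi_i$ has a part of size $j\ge3$. Then $j\le4$ and $\Phi_j(\Pi_i)\le\gamma n+O(1)$.
\end{enumerate}
\end{lemma}
\begin{proof}
We have $f_6\ge1-0.5^6-0.8^6>2/3$, and so $f_3>f_6/2>1/3$. Hence
\[
3g_3(1/3)=f_3+f_6>1>f_{12}=3g_4(1/3)\quad\text{and}\quad 2g_3(1/2)=f_6<f_8=2g_4(1/2).
\]
It follows that $1/3<x_0<1/2$ and $\gamma>g_3(1/2)>1/3$.
Let $a:=\lceil x_0n\rceil$, so that $2a\le n\le3a$, and merge as follows.
\begin{enumerate}[label=\textbf{Step \arabic*.},leftmargin=*]
\item Form the pairs $\{1,2\},\ldots,\{2a-1,2a\}$ in this order.
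\item Add the $n-2a$ remaining singletons to distinct pairs.
\item Merge the remaining pairs two at a time, until at most one pair is left.
\item Finish arbitrarily.
\end{enumerate}
Property~\ref{fixed-a} is clear.
At the end of Step~3, all parts but at most one have size $3$ or $4$, so there are at most $n/3+1$ parts.
Thus~\ref{fixed-b} concerns only Steps~1--3.
By Lemma~\ref{lem:lines}, we have $\Phi_3=g_3(a/n)n$ at the end of Step~1, before any triple appears, and $\Phi_4=g_4(a/n)n$ at the end of Step~2, before any quadruple appears.
Both values are $\gamma n+O(1)$, and by Lemma~\ref{lem:f} neither increases later.
\end{proof}

This already gives the leading term.

\begin{corollary}\label{cor:first}
If $1/5\le p\le1/2$, then $\tww(G(n,p))\le\max\{2z,\gamma\}n+O(\sqrt{n\ln n})$ with high probability.
\end{corollary}
\begin{proof}
By Lemma~\ref{lem:typical}, with high probability every $\Pi_i$ is typical.
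If $\abs{\Pi_i}\le n/3+1$, then its red-degrees are at most $n/3<\gamma n$.
Otherwise, use~\ref{fixed-b} for parts of size at least $3$, and $\Phi_j(\Pi_i)\le2zn$ for parts of size $j\le2$.
\end{proof}

\subsection{Finding the first pairs}\label{subsec:pairs}

Fix $p$ and $\lambda$ as in Theorem~\ref{thm:upper}. Let $G:=G(n,p)$ and
\[
s:=\lceil\sqrt n\ln n\rceil,\qquad k:=\lfloor n/\ln n\rfloor,\qquad A:=[2k],\qquad B:=[n]\setminus A.
\]
Let $\cB$ be the family of singletons of $B$.
Call a pair $S\subseteq A$ \emph{good} if $r(S,\cB)\le2z\abs B-t_\lambda$.
This event depends only on the edges between $S$ and $B$.

\begin{lemma}\label{lem:pairs}
With high probability, there are $s$ pairwise disjoint good pairs.
\end{lemma}
\begin{proof}
Let $X$ count the good pairs, and let $Y$ count the ordered pairs $(S,S')$ of good pairs with $\abs{S\cap S'}=1$.
At least $X-Y$ good pairs meet no other good pair.

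For a pair $S\subseteq A$, the number $r(S,\cB)$ is a sum of $\abs B=(1-o(1))n$ independent indicators, each with mean $2z$ and variance $\sigma^2$.
So Lemma~\ref{lem:tail} gives
\[
\E[X]=\binom{2k}{2}n^{-\lambda+o(1)}=n^{2-\lambda+o(1)}\ge4s.
\]

Now let $\abs{S\cap S'}=1$.
A singleton of $B$ is mixed with both $S$ and $S'$ with probability $pq^2+qp^2=z$.
Hence $r(S,\cB)+r(S',\cB)$ is a sum of $\abs B$ independent, identically distributed variables with values in $\{0,1,2\}$ and variance
\[
\tau^2=2\sigma^2+2z(1-4z)\le2.08\,\sigma^2,
\]
where we used $z\le\sigma^2$ and $1-4z=(q-p)^2\le0.04$.
If $S$ and $S'$ are both good, then this sum is at least $2t_\lambda$ below its mean.
By Lemma~\ref{lem:tail}, such a deviation has probability $n^{-4\lambda\sigma^2/\tau^2+o(1)}\le n^{-2.6}$, because $4\cdot1.4/2.08>2.6$.
Thus $\E[Y]\le n^{0.4}$.

Disjoint pairs are good independently, so $\Var(X)\le\E[X]+\E[Y]\le2\E[X]$.
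By the inequalities of Chebyshev and Markov, with high probability $X\ge\E[X]/2\ge2s$ and $Y\le s$.
\end{proof}

\subsection{Proof of Theorem~\ref{thm:upper}}\label{subsec:proof}

\begin{proof}[Proof of Theorem~\ref{thm:upper}]
Take $\Pi_0,\ldots,\Pi_{n-1}$ from Lemma~\ref{lem:fixed}.
We choose a permutation $\pi$ of $[n]$ as a function of the edges between $A$ and $B$.
If there are disjoint good pairs $S_1,\ldots,S_s$, let $\pi$ map $\{2i-1,2i\}$ onto $S_i$ for each $i\in[s]$ and fix every vertex outside $[2s]\cup S_1\cup\cdots\cup S_s$.
Otherwise, let $\pi$ be the identity.
Thus $\pi$ moves at most $4s$ vertices, all in $A$.

Let $\Pi_i':=\{\pi(T):T\in\Pi_i\}$. These partitions form a partition sequence.
For $i\le k$, we have $\Pi_i'=\cA_i\cup\cB$, where $\cA_i$ is a partition of $A$ into $i$ pairs and $\abs A-2i$ singletons.
With high probability, all of the following hold.
\begin{enumerate}[label=\rm(\Alph*)]
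\item\label{evA} The good pairs $S_1,\ldots,S_s$ exist.
\item\label{evB} The families $\Pi_0,\ldots,\Pi_{n-1}$ and $\cB$ are typical in $G$.
\item\label{evC} The families $\cA_0,\ldots,\cA_k$ are typical in the induced subgraph $G[A]$.
\end{enumerate}
Indeed, \ref{evA} is Lemma~\ref{lem:pairs}.
The other two follow from Lemma~\ref{lem:typical} and the union bound, since the families in~\ref{evB} are deterministic and those in~\ref{evC} are independent of $G[A]$.

Assume \ref{evA}--\ref{evC}, and let $S\in\Pi_i'$.
We may assume that $\abs{\Pi_i}>n/3+1$, since otherwise $r(S,\Pi_i')\le n/3$, whereas $2z>0.48$.
Then $\abs S\le4$ by Lemma~\ref{lem:fixed}\ref{fixed-b}.

\medskip
\noindent\textbf{Case I.} $\abs S=2$ and $i\le k$.

Here $S\subseteq A$ and $\Phi_2(\cA_i)=f_2(\abs A-2i)+f_4i=2z\abs A-2z^2i$.
As $\abs A\ln\abs A\le2n$, property~\ref{evC} gives
\[
r(S,\Pi_i')=r(S,\cA_i)+r(S,\cB)\le2z\abs A+O(\sqrt n)+\bigl(r(S,\cB)-2z^2i\bigr).
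\]
It suffices to show that the last bracket is at most $2z\abs B-t_\lambda$.
If $i\le s$, this holds because $S$ is good.
If $i>s$, then by~\ref{evB} the bracket is at most $2z\abs B+2\sqrt{n\ln n}-2z^2s$, which is small enough because $s/\sqrt{n\ln n}\to\infty$.

\medskip
\noindent\textbf{Case II.} $\abs S\ne2$ or $i>k$.

All but at most $4s$ parts of $\Pi_i'$ are parts of $\Pi_i$. So by~\ref{evB},
\[
r(S,\Pi_i')\le r(S,\Pi_i)+4s\le\Phi_{\abs S}(\Pi_i)+O(s).
\]
By Lemmas~\ref{lem:f} and~\ref{lem:fixed},
\[
\Phi_{\abs S}(\Pi_i)\le
\begin{cases}
zn&\text{if }\abs S=1,\\
\Phi_2(\Pi_k)=2zn-2z^2k&\text{if }\abs S=2,\\
\gamma n+O(1)&\text{if }\abs S\in\{3,4\}.
\end{cases}
\]
Since $\gamma<2z$ by Lemma~\ref{lem:threshold}, we get $r(S,\Pi_i')\le2zn-\Omega(n/\ln n)\le2zn-t_\lambda$.
\end{proof}

\section{Lower bounds for the twin-width of $G(n,p)$}\label{sec:lower}

The first two subsections give bounds that hold for every constant $p$.
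The first bound is the stronger one above $p^*$, and the second is the stronger one below $p^*$.
The last subsection treats non-constant $p$.

\subsection{When $p$ is a constant above $p^*$}

The argument here is that of \cite[Lemma~4.1 and Theorem~4.2]{ACHKO}.

\begin{theorem}\label{thm:lower1}
Fix $p\in(0,1/2]$ and $\lambda>3/2$. With high probability, $\tww(G(n,p))>2zn-t_\lambda$.
\end{theorem}
\begin{proof}
Let $b:=\lceil\sqrt n\rceil$.
Call a pair $\{u,v\}$ \emph{close} if at most $2zn-t_\lambda+2b$ other vertices are adjacent to exactly one of $u$ and $v$.
By Lemma~\ref{lem:tail}, the expected number of close pairs is $n^{2-\lambda+o(1)}=o(b)$.
So with high probability there are fewer than $b$ of them.

Suppose that some partition sequence has width at most $2zn-t_\lambda$.
For each of its first $b$ merges, pick one vertex from each of the two merged parts.
The $b$ pairs obtained are distinct, as each first lies within one part at its own step.
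Just after that step, all but at most $2b$ vertices are singletons, and every singleton adjacent to exactly one vertex of the pair is mixed with the new part.
So all $b$ pairs are close, a contradiction.
\end{proof}

We may take $\lambda$ arbitrarily near $3/2$ in Theorems~\ref{thm:upper} and~\ref{thm:lower1}.
Hence $(2zn-\tww(G(n,p)))/t_{3/2}$ tends to $1$ in probability when $p^*<p\le1/2$.
This is Theorem~\ref{thm:main}\ref{main1}.

\subsection{When $p$ is a constant below $p^*$}

\begin{theorem}\label{thm:lower2}
Fix $p\in(0,1/2]$. With high probability, $\tww(G(n,p))\ge\gamma n-o(n)$.
\end{theorem}

By Lemma~\ref{lem:threshold}, this gives Theorem~\ref{thm:main}\ref{main2} with any $c\in(0,\gamma-2z)$.
Together with Theorem~\ref{thm:lower1} and Corollary~\ref{cor:first}, it also gives Theorem~\ref{thm:constant}.

Let $2\le j\le n$ and $0<L\le n$.
Given a partition sequence, consider its first partition in which the parts of size at least $j$ cover at least $L$ vertices.
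Let $\cF_j$ be the family of parts of size less than $j$ in that partition.
One merge brings fewer than $2j$ new vertices into parts of size at least $j$, so
\begin{equation}\label{eq:cover}
\cov{\cF_j}>n-L-2j.
\end{equation}

\begin{lemma}\label{lem:union}
Let $p=p(n)\in(0,1)$, and let $j=j(n)$ and $L=L(n)$ be as above.
With high probability, every partition sequence has width at least $\Phi-\sqrt{8j\Phi n(\ln n)/L}$ in $G(n,p)$, where $\Phi:=\Phi_j(\cF_j)$.
\end{lemma}
\begin{proof}
Fix a partition $\Pi$ whose parts of size at least $j$ cover at least $L$ vertices.
Let $\cF$ consist of its other parts, and put $\Phi:=\Phi_j(\cF)$ and $y:=\sqrt{8j\Phi n(\ln n)/L}$. We may assume that $\Phi>0$.
A part of size $m\ge j$ contains $\lfloor m/j\rfloor\ge m/(2j)$ disjoint sets of size $j$.
So we can fix $\ell\ge L/(2j)$ disjoint sets $T_1,\ldots,T_\ell$ of size $j$, each inside a part of $\Pi$.

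The sum $R:=\sum_i r(T_i,\cF)$ has mean $\ell\Phi$.
Its indicators depend on disjoint sets of vertex pairs, so they are independent.
By Lemma~\ref{lem:chernoff},
\[
\Pr[R/\ell\le\Phi-y]\le e^{-\ell y^2/(2\Phi)}\le n^{-2n}.
\]
The part containing $T_i$ has red-degree at least $r(T_i,\cF)$, so some part has red-degree at least $R/\ell$.
Now take the union bound over the at most $n^n$ partitions of $[n]$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:lower2}]
Apply Lemma~\ref{lem:union} with $L=\sqrt n$ for $j=3$ and $j=4$.
As $\Phi\le n$, with high probability every partition sequence has width at least
\[
\max\{\Phi_3(\cF_3),\Phi_4(\cF_4)\}-O(n^{3/4}\sqrt{\ln n}).
\]
By~\eqref{eq:cover}, each of $\cF_3$ and $\cF_4$ covers all but $O(\sqrt n)$ vertices.
Write $h(\cF_3)=xn$.
The partition defining $\cF_4$ comes no earlier than the one defining $\cF_3$, so all but $O(\sqrt n)$ of the $xn$ pairs in $\cF_3$ lie inside members of $\cF_4$.
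No such member contains two of them, as it has at most three vertices.
Thus $h(\cF_4)\ge xn-O(\sqrt n)$, and Lemma~\ref{lem:lines} gives
\[
\Phi_3(\cF_3)\ge g_3(x)n-O(\sqrt n)\qquad\text{and}\qquad\Phi_4(\cF_4)\ge g_4(x)n-O(\sqrt n).
\]
By~\eqref{eq:minmax}, one of $g_3(x)$ and $g_4(x)$ is at least $\gamma$.
\end{proof}

\subsection{When $p$ depends on $n$}

This subsection is not needed for Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:sparse}]
Let $p=p(n)$, $j:=\lceil1/\sqrt p\rceil$, and $L:=n/2$.
Then $2\le j\le2/\sqrt p=o(n)$ and $f_{j^2}\ge1-2^{-4}-e^{-1}>0.56$.
By Lemma~\ref{lem:f}, $f_{j\abs T}\ge\abs Tf_{j^2}/j$ for every $T\in\cF_j$.
With~\eqref{eq:cover}, this gives $\Phi:=\Phi_j(\cF_j)\ge n/(4j)$.
The error term in Lemma~\ref{lem:union} is at most $0.6\Phi$, because
\[
\frac{16j\ln n}{\Phi}\le\frac{64j^2\ln n}{n}\le\frac{256\ln n}{pn}<0.36.
\]
So with high probability, the twin-width is at least $n/(10j)\ge n\sqrt p/20$.

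For the upper bound we group the vertices, as in the proof of the edge bound in~\cite{AHKO}.
By Lemma~\ref{lem:chernoff}, with high probability all degrees are at most $2np$.
Merge the vertices into $\lceil n/j\rceil$ parts of size at most $j$.
Meanwhile, every red-degree is at most $2npj\le4n\sqrt p$.
Afterwards, however we merge, every red-degree is less than $n/j\le n\sqrt p$.
\end{proof}

\appendix

\section{Proof of Lemma~\ref{lem:tail}}\label{app:tail}

\begin{proof}
Write $(\E[X]-X)/\tau=\eta_1+\cdots+\eta_m$, where the $\eta_i$ are independent copies of a bounded variable with mean $0$ and variance $1$.
Let $x:=y/(\tau\sqrt m)$ and $Q:=\Pr[\sum_i\eta_i\ge x\sqrt m]$.
As $x^2=(2\lambda+o(1))\ln m$, we must show that $x^{-2}\ln Q\to-1/2$.

By Taylor expansion, $\ln\E[e^{\theta\eta_1}]=(1/2+o(1))\theta^2$ as $\theta\to0$.
With $\theta:=x/\sqrt m$, Markov's inequality gives
\[
Q\le e^{-x^2}\,\E[e^{\theta\eta_1}]^m=e^{-(1/2+o(1))x^2}.
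\]

For the other direction, fix $K>0$ and split the summands into $b:=\lceil x^2/K^2\rceil$ blocks whose sizes differ by at most one.
Here $m/b\to\infty$ and $x\sqrt m/b=(K+o(1))\sqrt{m/b}$.
By the central limit theorem, each block has sum at least $x\sqrt m/b$ with probability $\Pr[Z\ge K]+o(1)$, where $Z$ is standard normal.
The blocks are independent, so $Q\ge(\Pr[Z\ge K]+o(1))^b$.
Since $\Pr[Z\ge K]\ge e^{-(K+1)^2/2}/\sqrt{2\pi}$, we obtain
\[
\liminf x^{-2}\ln Q\ge-\frac{(K+1)^2+\ln(2\pi)}{2K^2}.
\]
Now let $K\to\infty$.
\end{proof}

\section{Proof of Lemma~\ref{lem:threshold}}\label{app:threshold}

\begin{proof}
Squaring $p^j+q^j$ gives $f_{2j}=2f_j-f_j^2+2z^j$.
Starting from $f_2=2z$ and $f_3=3z$, we find
\begin{align*}
2f_3-f_6&=z^2(9-2z),\\
f_{12}-f_8&=z(4-34z+96z^2-103z^3+36z^4-2z^5),\\
3f_8-2f_{12}&=z^2(48-176z+204z^2-72z^3+4z^4).
\end{align*}
Thus $g_3(\alpha)=2z$ for $\alpha:=1/(z(9-2z))$.
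Since $g_3$ decreases and $g_4-g_3$ increases, the numbers $\gamma-2z$, $\alpha-x_0$, and $g_4(\alpha)-2z$ have the same sign.
The vanishing of the last one also characterizes the threshold in~\cite{ACHKO}, so the two thresholds are the same.
Substitution gives $g_4(\alpha)-2z=zP(z)/(9-2z)$, where
\[
P(z):=66-486z+1136z^2-1191z^3+534z^4-90z^5+4z^6.
\]
For $0\le z\le1/4$, we have $2136z^3\le534z^2$ and $24z^5\le450z^4$, and so
\begin{align*}
P'(z)&=-486+2272z-3573z^2+2136z^3-450z^4+24z^5\\
&\le-486+2272z-3039z^2<0,
\end{align*}
where the last step uses $2272^2<4\cdot486\cdot3039$.
Hence $P(p(1-p))$ is strictly decreasing for $p\in(0,1/2]$.
It equals $0.0017\ldots$ at $p=0.4012$ and $-0.0005\ldots$ at $p=0.4013$.
Its unique zero is the required $p^*$.
\end{proof}

\end{document}
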